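# Optimal Pricing with a Single Point: A Short Proof of the Fundamental Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows the probability of sale at one price, and knows that values are regular, mhr, or more generally α-strongly regular. Which distributions does she have to guard against? Allouah, Bahamou and Besbes proved that a one-parameter family of truncated generalized Pareto distributions suffices, for every class of pricing mechanisms. We prove this theorem in full, in about a page, directly from the definition of regularity. We divide the true demand curve by a Pareto curve and show that the quotient is smallest at the optimal price. The same argument applies when the probability of sale is only known to lie in an interval. We also give short derivations of their optimal deterministic prices and of their linear programming approximation for randomized prices.

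## 1 Introduction

A firm that has only ever posted the price $w$ knows one point of its demand curve: the fraction $q$ of customers who bought. Allouah, Bahamou and Besbes (2023), henceforth ABB, ask what share of the full-information revenue this point allows the firm to guarantee. Their central result, the Fundamental Reduction (their Theorem 1), replaces an infinite-dimensional, non-convex class of distributions by a family indexed by one number, the optimal price. Their other three theorems rest on it.

The original proof passes through a two-dimensional problem. It fixes the optimal price $r^*$ and its conversion rate $q^*$, and builds an extremal distribution from two Pareto pieces. It then determines which pairs $(r^*,q^*)$ are feasible and optimizes over $q^*$.

Our contribution is a proof that avoids this intermediate problem. Given a distribution $F$ with optimal price $r$, we compare it directly with the final candidate $F_r$. The quotient of their demand curves first rises and then falls along the Pareto piece, and this places its minimum at $r$. The resulting inequality shows both that $F_r$ is worse for the seller at every price and that $r$ lies in the claimed range. Table 1 compares the two proofs.

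| Ingredient in ABB (arXiv numbering) | In this paper |
|---|---|
| Virtual value and optimal price of a Pareto piece (Lemmas A-1, A-2, C-2) | One derivative (Step 1) |
| Imported single crossing bounds (Lemma 1) | The sign of one derivative (Step 2) |
| Regularity and optimal price of two-piece distributions (Lemmas C-1, C-3) | Not needed |
| Description of the feasible pairs $(r^*,q^*)$ (Lemma C-4) | Not needed |
| Monotonicity of the ratio in $q^*$ (Lemma C-5) | Not needed |
| Projection of the feasible pairs onto $r^*$ (Lemma C-5) | Read off from inequality (3.4) |

**Table 1: The two proofs of the reduction.**

The statement of the reduction is due to ABB, and only the argument is new. To make the account complete, we also rederive their other three theorems. None of our proofs relies on a result from the pricing literature.

### 1.1 Literature review

The closest work after ABB is Bahamou, Besbes and Mouchtaki (2024, revised 2026). They extend the reduction to several observed prices, for regular and for general distributions on a bounded interval. Their proof generalizes that of ABB: it derives single crossing envelopes, builds candidates indexed by feasible price–conversion pairs, and then reduces to one dimension. They also improve the discretization error from $O(1/\sqrt N)$ to $O(1/N)$ in their setting. Theorem 3 below gives that rate for one observed price, every $\alpha$, and unbounded values. We do not treat several prices.

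Tang, Tao and Wang (2026) study deterministic pricing policies that are monotone in the distribution. They reduce the worst case to two-parameter boundary families. They too compare a distribution with a Pareto distribution anchored at its monopoly price, using convexity of a transformed survival function. Here the comparison must preserve the observation $(w,q)$ and hold at all prices at once, because the seller may randomize.

The class of α-strongly regular distributions is from Cole and Roughgarden (2014). Comparing a distribution with the boundary case of its class is a classical device of reliability theory (Barlow and Proschan, 1965). Its pricing form is the single crossing lemma of Allouah, Bahamou and Besbes (2022). The link between ordered hazard rates and a monotone quotient of survival functions is also standard (Shaked and Shanthikumar, 2007). Step 2 below applies that link on the two sides of a crossing of hazard rates.

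## 2 Problem formulation and proof overview

A buyer has value $v\ge0$ with distribution $F$. We write $\bar F(p)=\mathbb P(v\ge p)$ for the probability of sale at price $p$. Fix $w>0$, $q\in(0,1)$ and $\alpha\in[0,1]$.

**Mechanisms and performance.** A mechanism is a probability distribution $\Psi$ on prices. Let $\mathcal P$ be the set of all mechanisms and $\mathcal P_d$ the set of point masses. For $\mathcal P'\subseteq\mathcal P$ and a class $\mathcal F$ of distributions, put

$$
\operatorname{opt}(F)=\sup_{p\ge0}p\bar F(p),\qquad
R(\Psi,F)=\frac{\int p\bar F(p)\,d\Psi(p)}{\operatorname{opt}(F)},\qquad
\mathcal R(\mathcal P',\mathcal F)=\sup_{\Psi\in\mathcal P'}\inf_{F\in\mathcal F}R(\Psi,F).
$$

**Classes of distributions.** Suppose that $F$ has a positive density $f$ on an interval with endpoints $\underline v<\bar v\le\infty$, and no other mass except possibly an atom at $\bar v$. It is *α-strongly regular* if

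$$
\phi_F(p)=(1-\alpha)p-\frac{\bar F(p)}{f(p)}
$$

is non-decreasing on $(\underline v,\bar v)$. On $[0,\underline v]$ we set $f=0$ and $\phi_F=-\infty$, which keeps $\phi_F$ non-decreasing. The case $\alpha=0$ is regularity, and $\alpha=1$ is the monotone hazard rate (mhr) condition.

Let $\mathcal F_\alpha(w,q)$ be the class of α-strongly regular distributions with finite mean and $\bar F(w)=q$. Each of them has an optimal price $r>0$. Indeed, $p\bar F(p)$ is upper semicontinuous, is positive at $w$, and tends to zero at infinity.

**Conventions.** ABB introduce $\bar F$ as $1-F$, but their revenue formula and extremal distributions use $\mathbb P(v\ge p)$. Their definition of α-strong regularity has "non-increasing" where their proofs use "non-decreasing". We follow their proofs on both points.

**Overview.** Section 3 contains the entire proof of the reduction. Sections 4–6 give its consequences, with the supporting calculations in the appendices.

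## 3 Reduction of Nature's problem

Let

$$
\Gamma(x)=\begin{cases}(1+(1-\alpha)x)^{-1/(1-\alpha)},&\alpha<1,\\ e^{-x},&\alpha=1,\end{cases}
\qquad c=\Gamma^{-1}(q)>0 .
$$

To each $r>0$ we attach an interval $[s,t]$, called its *arc*. The arc is $[r,w]$ if $r<w$, and $[0,r]$ if $r\ge w$. Define the distribution $F_r$ by

$$
\bar F_r(p)=\begin{cases}1,&p<s,\\[2pt] \Gamma\!\left(c\,\dfrac{p-s}{w-s}\right),&s\le p\le t,\\[6pt] 0,&p>t.\end{cases}\tag{3.1}
$$

This is the distribution that ABB denote by $F_\alpha(\cdot\mid r,(w,q))$. Finally, set

$$
\underline r=\frac{w}{1+c},\qquad \bar r=\frac{w}{\alpha c},\qquad
J=[\underline r,w)\cup[w,\bar r],\qquad
\mathcal S_{\alpha,w,q}=\{F_r:r\in J\}.
$$

The second interval in $J$ is empty if $\bar r<w$, and means $[w,\infty)$ if $\alpha=0$.

**Theorem 1 (Fundamental Reduction; ABB, Theorem 1).** *For all $\alpha\in[0,1]$, $q\in(0,1)$ and $\mathcal P'\subseteq\mathcal P$,*

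$$
\mathcal R(\mathcal P',\mathcal F_\alpha(w,q))=\mathcal R(\mathcal P',\mathcal S_{\alpha,w,q}).
$$

*More precisely, $\mathcal S_{\alpha,w,q}\subseteq\mathcal F_\alpha(w,q)$, and if $r$ is an optimal price of $F\in\mathcal F_\alpha(w,q)$, then $r\in J$ and $R(\Psi,F_r)\le R(\Psi,F)$ for every $\Psi\in\mathcal P$.*

### 3.1 Key idea and proof of Theorem 1

One end of the arc is $r$. The other end is $w$ or $0$, where demand is known. We show that regularity allows us to compare $F$ with $F_r$ by looking at these two ends only.

**Step 1: the candidates.** Since $-\Gamma(x)/\Gamma'(x)=1+(1-\alpha)x$, the density $f_r$ of $F_r$ satisfies $\bar F_r(p)/f_r(p)=(w-s)/c+(1-\alpha)(p-s)$ on the arc. Hence $\phi_{F_r}$ is constant there. As $\bar F_r(w)=q$, we have $F_r\in\mathcal F_\alpha(w,q)$ for every $r>0$.

The revenue $p\bar F_r(p)$ increases before the arc and vanishes after it. On the arc,

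$$
\big(p\bar F_r(p)\big)'=f_r(p)\left[\frac{w-s}{c}-(1-\alpha)s-\alpha p\right].\tag{3.2}
$$

The bracket is non-increasing in $p$. If $r<w$, then $r$ is the left end of the arc, so it is optimal exactly when $(w-r)/c-r\le0$. If $r\ge w$, it is the right end, so it is optimal exactly when $w/c-\alpha r\ge0$. Thus

$$
r\text{ is an optimal price of }F_r\iff r\in J.\tag{3.3}
$$

**Step 2: the comparison.** Let $r$ be an optimal price of $F\in\mathcal F_\alpha(w,q)$, with arc $[s,t]$. Both $\bar F(r)$ and $\bar F(w)$ are positive, so

$$
h=\bar F/\bar F_r
$$

is positive and absolutely continuous on $[0,t]$, with $h(0)=h(w)=1$. We claim that $h$ is smallest at $r$.

Almost everywhere on the arc,

$$
\frac{h'}{h}=\frac{f_r}{\bar F_r}-\frac{f}{\bar F},
$$

and the right side is positive exactly when $\phi_F<\phi_{F_r}$. Now $\phi_F$ is non-decreasing and $\phi_{F_r}$ is constant. So there is $m\in[s,t]$ such that $h$ is strictly increasing on $[s,m]$ and non-increasing on $[m,t]$. In particular, the minimum of $h$ over the arc is attained at an end.

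- If $r<w$, the ends satisfy $h(r)=\bar F(r)\le1\le h(w)$. Before the arc, $h=\bar F\ge\bar F(r)=h(r)$.
- If $r\ge w$, then $h(w)\le h(0)$ forces $m<w$. Hence $h(r)\le h(w)\le h(0)$.

This proves the claim. Rearranging $h(p)\ge h(r)$, and using the optimality of $r$ for $F$, gives

$$
\frac{p\bar F_r(p)}{r\bar F_r(r)}\ \le\ \frac{p\bar F(p)}{r\bar F(r)}\ \le\ 1\qquad\text{for all }p\ge0.\tag{3.4}
$$

For $p>t$ this holds because the left side is zero.

The outer inequality in (3.4) says that $r$ is an optimal price of $F_r$, so $r\in J$ by (3.3). The two denominators are therefore $\operatorname{opt}(F_r)$ and $\operatorname{opt}(F)$. Integrating the first inequality against $\Psi$ gives $R(\Psi,F_r)\le R(\Psi,F)$. Since $\mathcal S_{\alpha,w,q}\subseteq\mathcal F_\alpha(w,q)$, the two classes give the same infimum for each $\Psi$. Taking the supremum over $\mathcal P'$ completes the proof. ∎

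## 4 Optimal deterministic mechanisms

For regular and mhr distributions, the reduced problem can be solved explicitly. Let $W$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$. When $\alpha=1$ we have $c=\log(1/q)$, and we put

$$
\beta(x)=1-\frac{W(x)+1/W(x)-2}{c}.
$$

**Theorem 2 (ABB, Theorem 2).** *The equation $W(1/\log(1/q))\,W(e/q)=1$ has a unique solution $\hat q\in(0,1)$. An optimal deterministic price is $wp^*$, where $p^*$ and the maximin ratio are as follows.*

| Class | Range of $q$ | $p^*$ | $\mathcal R(\mathcal P_d,\mathcal F_\alpha(w,q))$ |
|---|---|---|---|
| regular | $(0,1/4]$ | $2\sqrt q/(1+\sqrt q)$ | $p^*$ |
| regular | $(1/4,1/2]$ | $q(3-4q)/(1-q)$ | $(3-4q)/(4(1-q))$ |
| regular | $(1/2,1)$ | $1$ | $1-q$ |
| mhr | $(0,\hat q]$ | $\beta(e/q)$ | $p^*$ |
| mhr | $(\hat q,e^{-1/e}]$ | $\beta(1/c)$ | $cp^*e^{1-cp^*}$ |
| mhr | $(e^{-1/e},1)$ | $1$ | $ecq$ |

Appendix A gives the proof. The worst-case ratio of a price is the minimum of one decreasing curve and at most two increasing curves. The three regimes record where these curves cross.

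## 5 Near-optimal randomized mechanisms

Call $J_-=[\underline r,w)$ and $J_+=[w,\bar r]$ the two branches of $J$, and write $V(r)=\operatorname{opt}(F_r)$ for $r\in J$. Partition $J$ into intervals $I_1,\dots,I_n$, each lying in one branch and containing its left endpoint $a_i$. Put

$$
M_i=\sup_{r\in I_i}V(r),\qquad \theta=\min_i\frac{V(a_i)}{M_i}.
$$

The linear program of ABB, with the grid starting at $\underline r$ as in their proof, is

$$
L=\max\Big\{z:\ \sum_j x_j\,a_j\bar F_{a_i}(a_j)\ge zM_i\ \text{ for all } i,\quad x\ge0,\quad \sum_jx_j=1\Big\}.\tag{LP}
$$

**Theorem 3 (ABB, Theorem 3, with error $O(1/N)$).** *Write $\mathcal R^*=\mathcal R(\mathcal P,\mathcal F_\alpha(w,q))$.*

1. *If $x$ solves (LP), posting $a_j$ with probability $x_j$ guarantees a ratio of at least $L$. In particular, $L\le\mathcal R^*$.*
2. *We have $L\ge\theta^2\mathcal R^*$. For each $N\ge1$, some partition into at most $2N$ intervals satisfies*

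$$
\mathcal R^*-L\le\frac2N\log\frac1{\min\{q,1-q\}}.
$$

Appendix B gives the proof. One factor of $\theta$ is lost by rounding the seller's price to the grid, and another by replacing $V(a_i)$ with $M_i$.

## 6 Uncertainty about the probability of sale

Suppose the seller knows only that $\bar F(w)\in[q_l,q_h]\subset(0,1)$. Nature then chooses from $\mathcal F_\alpha(w,[q_l,q_h])$, the union of the classes $\mathcal F_\alpha(w,q)$ over this interval. Define $\underline r$, and $F_r$ for $r<w$, using $q_l$. Define $\bar r$, and $F_r$ for $r\ge w$, using $q_h$.

**Theorem 4 (ABB, Theorem 4 and the reduction behind it).** *With these definitions, Theorems 1 and 3 hold for $\mathcal F_\alpha(w,[q_l,q_h])$, with $\min\{q_l,1-q_h\}$ in the error bound.*

*Proof.* Step 1 applies to each branch separately. Step 2 uses the observation only through $h(w)\ge1$ when $r<w$, and $h(w)\le h(0)=1$ when $r\ge w$. These now read $\bar F(w)\ge q_l$ and $\bar F(w)\le q_h$, so both hold. Appendix B compares candidates only within a branch, and so applies with $q_l$ on $J_-$ and $q_h$ on $J_+$. ∎

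## 7 Conclusion

The Fundamental Reduction follows from one property: an α-strongly regular demand curve, divided by a generalized Pareto curve, first rises and then falls. The data determine which end of the arc gives the smaller quotient, and the range of possible optimal prices follows from the same inequality. A natural next question is whether this comparison also shortens the analysis of other data structures, such as confidence intervals at several prices.

## Appendix A: Proof for Section 4

**Proof of Theorem 2.** Rescale so that $w=1$, and let $K(p,r)=p\bar F_r(p)/\operatorname{opt}(F_r)$ for $r\in J$. By (3.2), $K(\cdot,r)$ is non-decreasing up to $r$ and non-increasing afterwards. So a price below $\underline r$ does no better than $\underline r$. A price above $1$ earns nothing against $F_{\underline r}$. We may therefore take $p\in[\underline r,1]$.

**Step 1: three curves.** By Theorem 1, the worst-case ratio of $p$ is $\min\{A(p),p,C(p)\}$, where

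$$
A(p)=\inf_{\underline r\le r\le p,\ r<1}K(p,r),\qquad
C(p)=\inf_{r\in[1,\bar r]}K(p,r)=\begin{cases}cp/(1+cp),&\alpha=0,\\ cp\,e^{1-cp},&\alpha=1.\end{cases}
$$

The middle term is the infimum of $p/r$ over $r\in[p,1)$, and is redundant at $p=1$. The term $C$ is absent when $\alpha=1$ and $q<1/e$, since then $\bar r<1$. When present, $C$ is non-decreasing. The function $A$ is non-increasing, because raising $p$ does not raise any term of the infimum and adds new terms.

**Step 2: the minimizer in $A$.** Let $p<1$. For $\alpha=0$, put $\sigma=\sqrt{(1-p)(1-q)}$. For $r\le p$,

$$
\frac{pq}{K(p,r)}=1+\sigma^2-(1-r)-\frac{\sigma^2}{1-r}.
$$

The right side is largest at $r=u:=1-\sigma$, where it equals $u^2$. Also $C=(1-q)p/(1-\sigma^2)$. Hence

$$
p=1-\frac{(1-u)^2}{1-q},\qquad \frac Ap=\frac q{u^2},\qquad \frac AC=\frac{q(2-u)}{(1-q)u}.\tag{A.1}
$$

For $\alpha=1$, the function $\log K(p,r)=\log(pq)-\log r+c(1-p)/(1-r)$ is convex in $r$. Its stationary point $u$ gives

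$$
p=1-\frac{(1-u)^2}{cu},\qquad \frac Ap=\frac{q\,e^{1/u-1}}{u},\qquad \frac AC=\frac1{cue^u}.\tag{A.2}
$$

In both cases $u\mapsto p$ is an increasing bijection of $[\underline r,1]$ onto itself, with $u\le p$. So $u$ is admissible in the definition of $A$. The formulas also hold at $p=u=1$, where $A=q$.

**Step 3: the crossings.** The expressions for $A/p$ and $A/C$ decrease strictly in $u$. They equal $1$ at $u_1$ and $u_2$ respectively, where

$$
(u_1,u_2)=(\sqrt q,\ 2q)\ \text{ if }\alpha=0,\qquad
(u_1,u_2)=\big(1/W(e/q),\ W(1/c)\big)\ \text{ if }\alpha=1.
$$

Since $A(\underline r)=1$ and $A(1)=q$, we have $\underline r<u_1<1$. Put $u^*=\min\{1,\max\{u_1,u_2\}\}$, omitting $u_2$ when $C$ is absent.

For $u\le u^*$ the objective equals $\min\{p,C\}$, which is non-decreasing. If $u^*<1$, then for $u\ge u^*$ it equals $A$, which is non-increasing. So $u^*$ is optimal. The optimal value is $p^*$ if $u^*=u_1$, and $C(p^*)$ otherwise.

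For $\alpha=0$, we have $u_2\le u_1$ exactly when $q\le1/4$, and $u_2\le1$ exactly when $q\le1/2$. Substitution in (A.1) gives the first three rows of the table.

For $\alpha=1$, we have $u_2\le1$ exactly when $q\le e^{-1/e}$. As $q$ increases from $0$ to $1$, so does $u_1$. The two crossings satisfy

$$
c=1/u_1-1-\log u_1=e^{-u_2}/u_2 .
$$

Since $e^{-u}/u$ is decreasing, $u_2-u_1$ has the sign of $e^{-u_1}/u_1-c=g(u_1)$, where

$$
g(u)=\frac{e^{-u}-1}{u}+1+\log u .
$$

By convexity of $e^{-u}$, the function $g$ increases strictly on $(0,1]$, from $-\infty$ to $1/e$. So $u_1=u_2$ at exactly one value $\hat q$, and $u_2-u_1$ has the sign of $q-\hat q$.

At $q=1/e$ we have $u_2=W(1)<3/5<1/W(e^2)=u_1$. Hence $\hat q>1/e$, and the case where $C$ is absent lies in the first regime. Substitution in (A.2) gives the last three rows. ∎

## Appendix B: Proof for Section 5

**Proof of Theorem 3.** On each branch, $V$ is continuous, non-decreasing and at least $wq$. On $J_-$ we have $V(r)=r\le w$. On $J_+$, convexity of $1/\Gamma$ gives $1/\Gamma(cr/w)\ge1+(1/q-1)r/w$, so

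$$
V(r)=r\,\Gamma(cr/w)\le \frac{wq}{1-q}.
$$

Thus $V$ varies by a factor of at most $1/q$ on $J_-$, and at most $1/(1-q)$ on $J_+$.

**Part 1.** Let $r\in I_i$. By (3.1), $\bar F_r\ge\bar F_{a_i}$ pointwise. The $i$-th constraint of (LP) therefore gives

$$
\sum_jx_ja_j\bar F_r(a_j)\ge LM_i\ge LV(r).
$$

Theorem 1 extends this guarantee to all of $\mathcal F_\alpha(w,q)$.

**Part 2.** Let $\pi(p)$ be the largest grid point not exceeding $p$, and let $\pi(p)=\underline r$ if $p<\underline r$. We claim that for all $r\in J$ and $p\ge0$,

$$
\pi(p)\bar F_r(\pi(p))\ge\theta\,p\bar F_r(p).\tag{B.1}
$$

- If $p<\underline r$, this holds because the revenue of $F_r$ is non-decreasing up to $r$.
- If $\underline r\le p\le w$, then $\pi(p)\ge\theta p$, because $V$ is the identity on $J_-$ (for $p=w$, take a limit from below). Rounding down does not lower the probability of sale.
- If $w<p\le r$, the two revenues are $V(\pi(p))$ and $V(p)$, and both prices lie in the same interval $I_i$.
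- If $p>\max\{r,w\}$, the right side is zero.

Suppose that $\Psi$ guarantees the ratio $\gamma$, and let $x$ be the law of $\pi(p)$ under $\Psi$. Integrating (B.1) with $r=a_i$ gives

$$
\sum_jx_ja_j\bar F_{a_i}(a_j)\ge\theta\gamma V(a_i)\ge\theta^2\gamma M_i .
$$

So $(x,\theta^2\gamma)$ is feasible for (LP). Taking the supremum over $\Psi$ gives $L\ge\theta^2\mathcal R^*$.

Finally, cut each nonempty branch into at most $N$ intervals over which $\log V$ has equal increments, using one interval if the branch is a point and $N$ otherwise. Then $\theta\ge\min\{q,1-q\}^{1/N}$. Since $\mathcal R^*\le1$,

$$
\mathcal R^*-L\le1-\theta^2\le2\log\frac1\theta\le\frac2N\log\frac1{\min\{q,1-q\}}.\qquad∎
$$
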